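\documentclass[a4paper,12pt]{article}

\usepackage{times}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\nats}{{\mathbb N}}
\newcommand{\ints}{{\mathbb Z}}
\newcommand{\rats}{{\mathbb Q}}
\newcommand{\reals}{{\mathbb R}}
\newcommand{\tor}{{\mathbb T}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\cA}{{\mathcal A}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Open problem}

\begin{document}

\title{Nonexistence of Canonical Symbolic Codings\\ of Toral Translations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sturmian words code the irrational rotations of the circle in a way that respects the arithmetic equivalences between angles. Since Rauzy's work on the Tribonacci word, many codings of translations of the torus $\tor^d$ have been proposed as their analogues. We show that for $d\geq 2$ no such correspondence is canonical: one cannot assign measurably to almost every translation a subshift coding it, so that isomorphic translations receive conjugate subshifts. No assumption is made on the alphabet, the complexity, the entropy or the minimality of the subshifts. More precisely, a Borel equivalence relation relating only isomorphic translations can be respected by a family of codings if and only if it is hyperfinite, up to a null set. In that case balanced natural codings suffice. Thus a subgroup of $\GL_d(\ints)$ can be respected if and only if it is virtually solvable. We deduce that the symbolic form of Serret's theorem on continued fractions fails, in every dimension $d\geq2$, for every measurable family of natural codings which are balanced on words.
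\end{abstract}

\section{Introduction}\label{S:intro}

An {\it alphabet} will be a finite non-empty subset of a fixed countable set. A {\it subshift} is a non-empty closed set $X\subseteq\cA^{\ints}$, where $\cA$ is an alphabet, such that $SX=X$ for the shift $S$. A {\it block map} from a subshift $X$ to a subshift $Y$ is a continuous map commuting with $S$. Such a map is given by a local rule: for some integer $s$, its {\it radius}, the $j$th letter of the image of $x$ is a function of $x_{j-s}\cdots x_{j+s}$. Two subshifts are {\it conjugate} if there is a bijective block map between them. We say that $X$ is {\it balanced on a word $w$} if the numbers of occurrences of $w$ in two factors of $X$ of the same length differ by a bounded amount. It is {\it balanced} if this holds for every letter, and {\it balanced on words} if it holds for every word.

Let $\tor^d=\reals^d/\ints^d$, with Haar measure $\lambda$. We write $|\cdot|$ for the maximum norm on $\reals^d$, and $\|\theta\|$ for the resulting distance from $\theta\in\tor^d$ to $0$. Let $\Omega$ be the set of $\alpha\in\tor^d$ such that $1,\alpha_1,\ldots,\alpha_d$ are rationally independent, that is, such that the translation $R_\alpha:\theta\mapsto\theta+\alpha$ is minimal. For $\alpha,\beta\in\Omega$, the translations $R_\alpha$ and $R_\beta$ are isomorphic, topologically or measurably, if and only if
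\[\beta=A\alpha\quad\mbox{for some }A\in\GL_d(\ints).\]
The matrix $A$ is then unique, and we write $\alpha\sim\beta$. Taking coordinates in $(0,1)$, we let $\Delta$ be the set of $\alpha\in\Omega$ with $\alpha_1+\cdots+\alpha_d<1$.

\begin{definition}
A {\it coding} of $R_\alpha$ is a subshift $X$ admitting a continuous map $\pi:X\to\tor^d$ with $\pi(Sx)=\pi(x)+\alpha$. It is {\it faithful} if $X$ is minimal and uniquely ergodic and $\pi$ is a measure-theoretic isomorphism. For $\alpha\in\Delta$, a faithful coding is {\it natural} if its alphabet is $\{0,\ldots,d\}$ and $\pi$ has a continuous lift $F:X\to\reals^d$ such that
\[F(Sx)=F(x)+\alpha-e_{x_0},\]
where $e_0=0$ and $e_1,\ldots,e_d$ is the standard basis.
\end{definition}

Since $F$ is bounded, a natural coding is balanced, and the letter $i\geq1$ has frequency $\alpha_i$. The set $F(X)$ is its Rauzy fractal.

For $d=1$, the Sturmian subshift $X_\alpha$ of Morse and Hedlund \cite{MH} is a natural coding of $R_\alpha$, balanced on words. The correspondence $\alpha\mapsto X_\alpha$ is canonical in two senses. First, isomorphic rotations have conjugate codings. Second, recall that two minimal subshifts are {\it flow equivalent} if their first return maps to suitable non-empty clopen sets are topologically conjugate. Then $X_\alpha$ and $X_\beta$ are flow equivalent if and only if $\alpha$ and $\beta$ lie in the same orbit of $\GL_2(\ints)$ acting by homographies \cite{Fok,BW}. This is the symbolic form of Serret's theorem, which says that these orbits are the classes of numbers whose continued fractions have a common tail.

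Rauzy \cite{Ra} discovered that the Tribonacci subshift is a natural coding of a translation of $\tor^2$. Extending the whole Sturmian correspondence to higher dimensions has been a central problem since then. It motivates, for instance, the study of the balance of the Tribonacci word by Richomme, Saari and Zamboni \cite{RSZ}. The words of Arnoux and Rauzy \cite{AR} reach only a null set of frequencies, and some of them are unbalanced \cite{CFZ}. Using multidimensional continued fractions, Berth\'e, Steiner and Thuswaldner \cite{BST} obtained natural codings, balanced on words, for almost every translation of $\tor^2$ and $\tor^3$; see also Pytheas Fogg and No\^us \cite{FN}. These constructions depend on the choice of an algorithm and of coordinates on the torus. It is often said that there is no canonical choice. Our first result turns this into a theorem, valid for all codings however they are produced.

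A family of subshifts $(X_\alpha)_{\alpha\in D}$, indexed by a Borel set $D\subseteq\Omega$, is {\it Borel} if for each word $w$ the set of $\alpha$ such that $w$ occurs in $X_\alpha$ is Borel. A Lebesgue measurable family becomes Borel when a null set is removed. It is a {\it family of codings} if $X_\alpha$ is a coding of $R_\alpha$ for each $\alpha\in D$.

\begin{theorem}\label{T:nocanonical}
Let $d\geq2$ and let $(X_\alpha)_{\alpha\in D}$ be a Borel family of codings. For almost every $\alpha\in D$, the subshifts $X_\beta$ with $\beta\in D$ and $R_\beta$ isomorphic to $R_\alpha$ fall into infinitely many conjugacy classes.
\end{theorem}

One may then ask how much of the relation $\sim$ a family of codings can respect. In the first part of the paper we answer this question up to null sets. A Borel equivalence relation is {\it hyperfinite} if it is an increasing union of Borel equivalence relations with finite classes.

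\begin{theorem}\label{T:main}
Let $d\geq2$, let $D\subseteq\Omega$ be a Borel set, and let $E$ be a Borel equivalence relation on $D$ contained in $\sim$. The following are equivalent, each being understood after removal of a null set from $D$:
\begin{enumerate}
\item[(1)] There is a Borel family of codings such that, whenever $\alpha\,E\,\beta$, there is a block map from $X_\alpha$ to $X_\beta$.
\item[(2)] There is a Borel family of faithful codings, natural for $\alpha\in\Delta$, such that $X_\alpha$ and $X_\beta$ are conjugate whenever $\alpha\,E\,\beta$.
\item[(3)] $E$ is hyperfinite.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{C:groups}
Let $d\geq2$ and let $\Gamma$ be a subgroup of $\GL_d(\ints)$. There is a Borel family of codings, defined almost everywhere, with $X_{A\alpha}$ conjugate to $X_\alpha$ for all $A\in\Gamma$, if and only if $\Gamma$ is virtually solvable.
\end{corollary}

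In the second part we apply Theorem~\ref{T:main} to Serret's theorem. Call $\alpha,\beta\in\Delta$ {\it projectively equivalent} if $(\beta,1)$ is proportional to $M(\alpha,1)$ for some $M\in\GL_{d+1}(\ints)$.

\begin{theorem}\label{T:serret}
Let $d\geq2$ and let $D\subseteq\Delta$ be a Borel set of positive measure. There is no Borel family $(X_\alpha)_{\alpha\in D}$ of natural codings, balanced on words, in which projectively equivalent parameters have flow equivalent subshifts.
\end{theorem}

The closest earlier results come from descriptive set theory. The relation $\sim$ is known not to be hyperfinite, and conjugacy is known to be amenable or hyperfinite on certain classes of minimal subshifts. This was shown by Sabok and Tsankov \cite{ST} and by Kaya \cite{Kay} for classes of Toeplitz subshifts, and very recently for minimal subshifts of finite topological rank \cite{FR}. Such a result yields the conclusion of Theorem~\ref{T:nocanonical} for codings in the class concerned. That route is closed for arbitrary subshifts, since by a theorem of Clemens \cite{Cle} their conjugacy is a universal countable Borel equivalence relation.

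Our obstruction is of a different kind. If $E$ is not hyperfinite, then from many parameters $\alpha$ one can follow a chain of $n$ related parameters, using only block maps of bounded radius, along which the matrices grow exponentially. A factor of $X_\alpha$ of length $O(n)$ can be pushed along the chain, and it then reveals of the order of $n$ binary digits of $\alpha$. Two adjacent factors reveal the same digits. But in a stationary process on a finite alphabet, two adjacent blocks of length $N$ share only $o(N)$ bits of information. For the converse we construct substitutions from the return times of $R_\alpha$ to small neighbourhoods of $0$.

\section{The Two Halves of Theorem~\ref{T:main}}\label{S:main}

The implication $(2)\Rightarrow(1)$ is trivial. We prove $(1)\Rightarrow(3)$ and then $(3)\Rightarrow(2)$.

\subsection{Preliminaries to the proof of $(1)\Rightarrow(3)$}

We say that a relation is {\it a.e.\ hyperfinite} if it is hyperfinite after removal of a null set. The following facts concern countable Borel equivalence relations preserving a finite measure. Every Borel relation contained in $\sim$ preserves $\lambda$, because automorphisms of the torus do.

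\begin{fact}[see \cite{CFW,OW,JKL,KM}]\label{F:standard}
The class of a.e.\ hyperfinite relations is closed under increasing unions and under extensions of finite index. If the restriction of a relation to a Borel set is a.e.\ hyperfinite, so is its restriction to the saturation of that set. The orbit relation of a free action of a countable group, preserving a probability measure, is a.e.\ hyperfinite if and only if the group is amenable.
\end{fact}

\begin{fact}[Kaimanovich \cite{Kai}; see {\cite[Section 2]{Elek}}]\label{F:kai}
Suppose that the relation generated by a Borel graph of bounded degree is not a.e.\ hyperfinite. Then there are $h>0$ and a Borel subgraph, on a vertex set $U$ of positive measure, in which at least $h\,\mathrm{Card}(V)$ edges leave each finite set $V\subseteq U$.
\end{fact}

The only property of codings that we use is the following.

\begin{definition}
A Borel family $(X_\alpha)_{\alpha\in D}$ is {\it separated} if $D$ is a countable union of Borel sets on each of which the subshifts $X_\alpha$ are pairwise disjoint.
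\end{definition}

\begin{lemma}\label{L:separated}
Every Borel family of codings is separated.
\end{lemma}

\begin{proof}
There are countably many pairs $(\cA,f)$, where $\cA$ is an alphabet and $f:\cA^\ints\to(\rats/\ints)^d$ depends on finitely many coordinates. Let $D_{\cA,f}$ be the set of $\alpha\in D$ such that $X_\alpha\subseteq\cA^\ints$ and
\[\|f(S^jx)-f(x)-j\alpha\|\leq 1/10\qquad\mbox{for all }x\in X_\alpha\mbox{ and }j\geq0.\]
This amounts to countably many conditions on $\alpha$ and on the factors of $X_\alpha$, so $D_{\cA,f}$ is Borel. These sets cover $D$, as one sees by taking $f$ uniformly within $1/20$ of $\pi$. If $\alpha,\beta\in D_{\cA,f}$ and $X_\alpha\cap X_\beta\neq\emptyset$, then $\|j(\alpha-\beta)\|\leq1/5$ for all $j\geq0$. This forces $\alpha=\beta$.
\end{proof}

Thus $(1)\Rightarrow(3)$ is a consequence of the next statement.

\begin{proposition}\label{P:obstruction}
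Let $E$ be a Borel equivalence relation on $D\subseteq\Omega$ contained in $\sim$, and let $(X_\alpha)_{\alpha\in D}$ be a separated Borel family of subshifts. If there is a block map from $X_\alpha$ to $X_\beta$ whenever $\alpha\,E\,\beta$, then $E$ is a.e.\ hyperfinite.
\end{proposition}

Until the end of Section~\ref{SS:obstruction} we assume the hypotheses of this proposition, and we suppose that $E$ is not a.e.\ hyperfinite. Partition $D$ into countably many Borel sets as in the definition of a separated family, and rename the letters so that different sets use disjoint collections of letters. We may then assume that {\it all the subshifts $X_\alpha$ are pairwise disjoint}. Put
\[\Lambda=2^{10}\qquad\mbox{and}\qquad\sigma=\tfrac18\Lambda^{-d^2}.\]

We need three lemmas. The first provides many chains with distinct endpoints.

\begin{lemma}\label{L:walk}
There are a Borel set $U\subseteq D$ of positive measure and Borel bijections $\psi_1,\ldots,\psi_k$ of $U$ with the following properties:
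\begin{enumerate}
\item[(a)] $\alpha\,E\,\psi_i(\alpha)$ for all $\alpha$ and $i$;
\item[(b)] there is an involution $i\mapsto\bar\imath$ of $\{1,\ldots,k\}$ with $\psi_{\bar\imath}=\psi_i^{-1}$;
\item[(c)] for all $\alpha,\beta\in U$ and $n\geq1$, at most $(\sigma k)^n$ sequences $(i_1,\ldots,i_n)$ satisfy $\psi_{i_n}\cdots\psi_{i_1}(\alpha)=\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The relation $E$ is the increasing union of the relations generated by the graphs which join $\alpha$ to $A\alpha$ when $\alpha\,E\,A\alpha$, $A\neq I$, and all entries of $A^{\pm1}$ have modulus at most $n$. These graphs have bounded degree. By Fact~\ref{F:standard}, Fact~\ref{F:kai} applies to one of them, and gives a graph on a set $U$ and a constant $h$.

The edges of a Borel graph of bounded degree split into finitely many Borel matchings \cite{KST}. Let $\varphi_1,\ldots,\varphi_m$ be the corresponding involutions of $U$, and let $\varphi_{m+1},\ldots,\varphi_{2m}$ be the identity. On the $\ell^2$ space of a connected component, the operator $Pf=\frac1{2m}\sum_{i=1}^{2m}f\circ\varphi_i$ is self-adjoint and non-negative, and
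\[\langle f-Pf,f\rangle=\frac1{2m}\sum_{\{\alpha,\beta\}\ \mathrm{edge}}|f(\alpha)-f(\beta)|^2 .\]
By Cheeger's inequality for graphs \cite{Dod}, the right side is at least $c\,\langle f,f\rangle$, where $c\in(0,1)$ depends only on $h$ and $m$. Hence $P$ has norm at most $1-c$.

Choose $t$ with $(1-c)^t\leq\sigma$. Let $\psi_1,\ldots,\psi_k$ be the $k=(2m)^t$ products of $t$ of the maps $\varphi_i$, listed with repetition. Then (a) is clear, and reversing the products gives (b). The number in (c) is $k^n$ times a matrix coefficient of $P^{tn}$, so it is at most $(\sigma k)^n$.
\end{proof}

By (a), each $\psi_i$ preserves $\lambda$. The second lemma says that, on a large set of parameters, a factor of bounded length tells us which matrices and local rules to use.

\begin{lemma}\label{L:pieces}
There are disjoint compact sets $G_1,\ldots,G_p\subseteq U$, whose union $G$ satisfies $\lambda(U\setminus G)<\lambda(U)/3$, and integers $r,s\geq1$, such that:
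\begin{enumerate}
\item[(a)] For all $a\leq p$ and $i\leq k$ there are $A_{a,i}\in\GL_d(\ints)$ and a local rule $\Phi_{a,i}$ of radius $s$ with
\[\psi_i(\alpha)=A_{a,i}\alpha\quad\mbox{and}\quad\Phi_{a,i}(X_\alpha)\subseteq X_{\psi_i(\alpha)}\qquad\mbox{for all }\alpha\in G_a.\]
\item[(b)] Each $G_a$ has diameter less than $\varepsilon=1/(1+L)$, where $L\geq1$ bounds the operator norms of all the matrices $A_{a,i}$.
\item[(c)] The subshifts $X_\alpha$, $\alpha\in G$, use finitely many letters in all, and the set $Z=\{(\alpha,x)\,|\,\alpha\in G,\ x\in X_\alpha\}$ is compact.
\item[(d)] If $\alpha\in G_a$, $\beta\in G_b$ and $a\neq b$, then $X_\alpha$ and $X_\beta$ have no common factor of length $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are countably many local rules, and the condition that a given rule maps $X_\alpha$ into $X_{\psi_i(\alpha)}$ is Borel in $\alpha$. So $U$ has a countable Borel partition such that the alphabet, the $k$ matrices and a choice of $k$ local rules are constant on each part. Keep finitely many parts, losing less than $\lambda(U)/6$ of the measure. This fixes $s$ and $L$. Cut these parts into finitely many Borel sets of diameter less than $\varepsilon$.

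By Lusin's theorem we can shrink these sets to compact sets $G_a$, again losing less than $\lambda(U)/6$, so that for every word $w$ the property ``$w$ occurs in $X_\alpha$'' is locally constant on $G_a$. If $\alpha_j\to\alpha$ in $G_a$ and $x^j\to x$ with $x^j\in X_{\alpha_j}$, then each factor of $x$ occurs in $X_{\alpha_j}$ for large $j$, hence in $X_\alpha$. This proves (c). It also shows that the sets $\bigcup_{\alpha\in G_a}X_\alpha$ are subshifts. They are pairwise disjoint, so by compactness no two of them have arbitrarily long common factors. This gives (d).
\end{proof}

The third lemma shows that many chains never leave $G$. It is a mass transport argument of the kind used in invariant percolation; compare \cite{Hag}.

\begin{lemma}\label{L:core}
There is a Borel set $C\subseteq G$ of positive measure such that, for each $\alpha\in C$, at least $k/4$ indices $i$ satisfy $\psi_i(\alpha)\in C$.
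\end{lemma}

\begin{proof}
Let $Q_0=U\setminus G$. Obtain $Q_{j+1}$ by adding to $Q_j$ all $\alpha\in U$ such that $\psi_i(\alpha)\in Q_j$ for more than $3k/4$ indices $i$. Put $Q=\bigcup_jQ_j$ and $C=U\setminus Q$. If $\alpha\in C$, at most $3k/4$ indices send $\alpha$ into $Q$. It remains to show that $\lambda(C)>0$.

The {\it rank} of $\alpha\in Q$ is the least $j$ with $\alpha\in Q_j$. Give $Q\times\{1,\ldots,k\}$ the product of $\lambda$ and counting measure. The pairs $(\alpha,i)$ such that $\psi_i(\alpha)$ lies in $Q$ and has smaller rank than $\alpha$ form a set of measure at least $\frac{3k}4\lambda(Q\setminus Q_0)$. The measure-preserving map $(\alpha,i)\mapsto(\psi_i(\alpha),\bar\imath)$ sends this set to a disjoint subset of $Q\times\{1,\ldots,k\}$. Hence
\[\tfrac{3k}2\bigl(\lambda(Q)-\lambda(Q_0)\bigr)\leq k\lambda(Q),\]
that is, $\lambda(Q)\leq3\lambda(Q_0)<\lambda(U)$.
\end{proof}

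\subsection{Proof of $(1)\Rightarrow(3)$}\label{SS:obstruction}

We prove Proposition~\ref{P:obstruction} in four steps. Below, $H$ denotes Shannon entropy and $I$ mutual information, and logarithms are in base $2$.

\medskip
\noindent{\bf Step 1: a stationary process.} The projection of the compact set $Z$ onto $G$ is continuous and surjective. So there is a probability measure on $Z$ whose first marginal is the normalized restriction of $\lambda$ to $C$. Averaging it under $(\alpha,x)\mapsto(\alpha,Sx)$ and taking a weak limit, we obtain an invariant probability measure $\mathbb P$ with the same first marginal.

Under $\mathbb P$, the sequence $x$ is a stationary process on a finite alphabet. Let $H_N$ be the entropy of $N$ consecutive letters, and put
\[W=x_0\cdots x_{N-1},\qquad W'=x_N\cdots x_{2N-1}.\]
By subadditivity $H_N/N$ has a finite limit. Therefore
\begin{equation}\label{eq:upper}
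I(W;W')=2H_N-H_{2N}=o(N).
\end{equation}
We shall contradict this for $N=r+2sn$ with $n$ large. Note that $\mathbb P$, $C$, $r$ and $s$ do not depend on $n$.

\medskip
\noindent{\bf Step 2: a short list of chains.} Given $\alpha\in C$ and a sequence $\mathbf i=(i_1,\ldots,i_n)$, put $\alpha^{0}=\alpha$ and $\alpha^{l}=\psi_{i_l}(\alpha^{l-1})$. Call $\mathbf i$ {\it admissible for $\alpha$} if all the points $\alpha^{l}$ lie in $C$ and the matrix $A$ defined by $\alpha^{n}=A\alpha$ has an entry of modulus greater than $\Lambda^n$.

By Lemma~\ref{L:core}, at least $(k/4)^n$ sequences satisfy the first condition. At most $(3\Lambda^n)^{d^2}$ integer matrices violate the second one. By Lemma~\ref{L:walk}(c), they account for at most
\[(3\Lambda^n)^{d^2}(\sigma k)^n=3^{d^2}(k/8)^n\]
sequences. So when $2^n\geq2\cdot3^{d^2}$, for every $\alpha\in C$ a proportion at least $4^{-n}/2$ of the $k^n$ sequences is admissible.

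Draw $J=2\cdot4^n$ sequences uniformly and independently. For each $\alpha\in C$, the probability that none is admissible is at most $(1-1/J)^J<1/2$. By Fubini's theorem we can fix a list $\mathbf i^1,\ldots,\mathbf i^J$ containing an admissible sequence for a set of parameters $\alpha$ of $\mathbb P$-probability at least $1/2$.

Define a function $T$ on $C$ as follows. If no sequence of the list is admissible for $\alpha$, put $T(\alpha)=*$. Otherwise let $\mathbf i^j$ be the first admissible one, and put
\[T(\alpha)=(j,a_0,\ldots,a_n),\qquad\mbox{where }\alpha^{l}\in G_{a_l}\mbox{ along the chain }\mathbf i^j.\]

\medskip
\noindent{\bf Step 3: $T$ has large entropy.} Suppose that $T(\alpha)=T(\beta)=(j,a_0,\ldots,a_n)$, and write $\mathbf i^j=(i_1,\ldots,i_n)$. The two chains use the same matrices $A_l=A_{a_{l-1},i_l}$. By Lemma~\ref{L:pieces}(b), the difference $\beta^{l}-\alpha^{l}$ has a lift $\xi_l\in\reals^d$ with $|\xi_l|<\varepsilon$. The vector $\xi_l-A_l\xi_{l-1}$ belongs to $\ints^d$ and has norm less than $(1+L)\varepsilon=1$, so it vanishes. With $A=A_n\cdots A_1$ we obtain
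\[|\xi_0|<\varepsilon\qquad\mbox{and}\qquad|A\xi_0|<\varepsilon.\]

Some column of $A$ contains an entry of modulus greater than $\Lambda^n$. Once the other coordinates of $\xi_0$ are fixed, the coordinate corresponding to this column lies in an interval of length at most $2\varepsilon\Lambda^{-n}$. Keeping $\alpha$ fixed and letting $\beta$ vary, we see that each value of $T$ other than $*$ is taken on a set of Haar measure at most $(2\varepsilon)^d\Lambda^{-n}\leq2^{-10n}$. Since $\mathbb P(T\neq*)\geq1/2$, for large $n$ we have
\begin{equation}\label{eq:HT}
H(T)\geq\tfrac12\bigl(10n+\log\lambda(C)\bigr).
\end{equation}

\medskip
\noindent{\bf Step 4: each of the two factors nearly determines $T$.} Suppose that $T(\alpha)=(j,a_0,\ldots,a_n)$. We claim that $j$, together with any factor of $X_\alpha$ of length $N=r+2sn$, determines $a_0,\ldots,a_n$.

Indeed, the factor determines $a_0$ by Lemma~\ref{L:pieces}(d). The index $j$ gives $i_1$, so we know the rule $\Phi_{a_0,i_1}$. Applying it, we obtain a factor of $X_{\alpha^{1}}$ of length $N-2s$. As $\alpha^{1}\in G$, this factor determines $a_1$. We can continue for $n$ steps, since the length never drops below $r$. This proves the claim.

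Thus, given $W$, the variable $T$ takes at most $J+1$ values, and the same holds given $W'$. Hence
\begin{equation}\label{eq:cond}
H(T\,|\,W)\leq2n+2\qquad\mbox{and}\qquad H(T\,|\,W')\leq2n+2.
\end{equation}
By the chain rule,
\begin{align*}
I(W;W')&=I(W,T;W')-I(T;W'\,|\,W)\\
&\geq I(T;W')-H(T\,|\,W)\\
&=H(T)-H(T\,|\,W')-H(T\,|\,W).
\end{align*}
Now \eqref{eq:HT} and \eqref{eq:cond} give $I(W;W')\geq n-4+\frac12\log\lambda(C)$. As $N=r+2sn$, this contradicts \eqref{eq:upper}. Proposition~\ref{P:obstruction} follows, and with it $(1)\Rightarrow(3)$.\qed

\subsection{Preliminaries to the proof of $(3)\Rightarrow(2)$}

Write $E=\bigcup_{n\geq1}E_n$, an increasing union of Borel equivalence relations with finite classes. Removing a null set, we assume that each $\alpha\in D$ is {\it Diophantine}: there are $c,\kappa>0$ such that the distance from $v\cdot\alpha$ to $\ints$ is at least $c|v|^{-\kappa}$ for all non-zero $v\in\ints^d$. A {\it gap} of a set of integers is the difference between two consecutive elements.

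\begin{lemma}\label{L:gaps}
If $\alpha$ is Diophantine, there are $\kappa_1,\kappa_2>0$ such that, for all small $\delta$, the set $\{j\in\ints\,|\,\|j\alpha\|<\delta\}$ is unbounded in both directions and has all its gaps between $\delta^{-\kappa_1}$ and $\delta^{-\kappa_2}$.
\end{lemma}

\begin{proof}
A gap $\ell$ satisfies $c\ell^{-\kappa}\leq\|\ell\alpha\|<2\delta$, which gives the lower bound. By the Erd\H os--Tur\'an--Koksma inequality \cite{DT}, any $M$ consecutive points of an orbit of $R_\alpha$ have discrepancy $O(M^{-\eta})$ for some $\eta>0$, uniformly in the starting point. They meet every ball of radius $\delta$ as soon as this bound is less than $(2\delta)^d$.
\end{proof}

We attach to each $\alpha\in D$ a sequence of sets $N_n\subseteq\ints$, where $N_n$ depends only on the $E_n$-class of $\alpha$. Fix a Borel linear order on $D$. Let $A_n=A_n(\alpha)$ be the matrix such that $A_n\alpha$ is the least element of the $E_n$-class of $\alpha$. Given a number $\delta_n\leq1/4$ depending only on this class, put
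\[B_n=\{\theta\in\tor^d\,|\,\|A_n\theta\|<\delta_n\},\qquad\rho_n=\sup_{\theta\in B_n}\|\theta\|,\qquad N_n=\{j\in\ints\,|\,j\alpha\in B_n\}.\]
The set $N_n$ is determined by $A_n\alpha$ and $\delta_n$, so it does depend only on the class. Let $m_n$ and $M_n$ be its smallest and largest gaps. Let $p_n$ be the number of binary digits of $2M_n+1$, and put $L_n=2p_{n+1}+4$.

\begin{lemma}\label{L:radii}
The numbers $\delta_n$ can be chosen as Borel functions of $\alpha$ so that, for all $\alpha\in D$ and $n\geq1$:
\begin{enumerate}
\item[(a)] $\rho_{n+1}\leq\rho_n/2$, and $B_n$ contains every $\theta$ with $\|\theta\|\leq2\rho_{n+1}$;
\item[(b)] $(2M_n+1)\,\lambda\{\theta\,|\,\mathrm{dist}(\theta,\partial B_n)\leq2\rho_{n+1}\}\leq2^{-n}$;
\item[(c)] $L_nM_n\leq2^{-n}m_{n+1}$ and $L_nM_n(4\rho_{n+1})^d\leq2^{-n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\delta_1=1/4$, and suppose that $\delta_n$ has been defined. For a fixed $\alpha$, as $\delta_{n+1}\to0$ we have $\rho_{n+1}=O(\delta_{n+1})$. By Lemma~\ref{L:gaps} we also have $m_{n+1}\geq\delta_{n+1}^{-\kappa_1}$ and $L_n=O(\log(1/\delta_{n+1}))$. Since $\partial B_n$ is a closed null set, the three conditions hold when $\delta_{n+1}$ is small. On each $E_{n+1}$-class, let $\delta_{n+1}$ be the largest number $2^{-j}$, $j\geq2$, which works for all of its finitely many members.
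\end{proof}

\subsection{Proof of $(3)\Rightarrow(2)$}

\noindent{\bf Step 1: the subshifts.} Fix $\alpha\in D$. Let $\cA_n$ be the set of pairs $(\ell,c)$, where $\ell$ is a gap of $N_n$ and $c\in\{0,1\}$. We call $\ell$ the {\it length} and $c$ the {\it colour} of this letter.

Let $a=(\ell,c)\in\cA_{n+1}$. Then $\|\ell\alpha\|\leq2\rho_{n+1}$, so $\ell\in N_n$ by Lemma~\ref{L:radii}(a). The set $N_n$ therefore cuts $[0,\ell]$ into successive gaps $\ell_1,\ldots,\ell_q$, and $q\geq m_{n+1}/M_n\geq2L_n$. Write $2\ell+c$ in base $2$ as $b_1\cdots b_p$, with $p=p_{n+1}$ and leading zeros allowed. Define
\[\tau_n(a)=(\ell_1,c_1)\cdots(\ell_q,c_q),\qquad\mbox{where}\quad c_1\cdots c_q=1110\,b_10\,b_20\cdots b_p0\,0^{\,q-L_n}.\]
In a concatenation of such words, three consecutive colours $1$ occur exactly at the beginnings of the words, and the colours which follow identify $a$.

Let $Z_n$ be the subshift of all bi-infinite concatenations of the blocks
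\[(a,0)(a,1)\cdots(a,\ell-1),\qquad a=(\ell,c)\in\cA_n.\]
Since $\tau_n$ preserves total length, it induces a letter-to-letter block map $Z_{n+1}\to Z_n$. This map is injective by the observation on colours. Let $Y_n\subseteq Z_n$ be the decreasing intersection of the images of the $Z_j$, $j>n$. It is a subshift, and by injectivity $Y_{n+1}$ is mapped bijectively onto $Y_n$. So all the subshifts $Y_n=Y_n(\alpha)$ are conjugate.

Now $Y_n(\alpha)$ depends only on the sets $N_j$ with $j\geq n$. If $\alpha\,E\,\beta$, then $\alpha\,E_n\,\beta$ for some $n$, and $Y_n(\alpha)=Y_n(\beta)$. Hence $Y_1(\alpha)$ and $Y_1(\beta)$ are conjugate.

\medskip
\noindent{\bf Step 2: the map to the torus.} For $x\in Y_1$, let $(a_n(x),t_n(x))$ be the letter at position $0$ of the corresponding point of $Y_n$. By construction,
\begin{equation}\label{eq:cuts}
t_{n+1}(x)-t_n(x)\in N_n,\qquad\mbox{and}\qquad t_n(x)=0\iff t_{n+1}(x)\in N_n.
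\end{equation}
The first relation gives $\|t_{n+1}(x)\alpha-t_n(x)\alpha\|\leq\rho_n$. Thus the limit $\pi(x)=\lim_nt_n(x)\alpha$ exists uniformly, $\pi$ is continuous, and
\begin{equation}\label{eq:approx}
\|\pi(x)-t_n(x)\alpha\|\leq2\rho_n.
\end{equation}
The number $t_n(Sx)$ equals $t_n(x)+1$ or $t_n(x)+1-\ell$, where $\ell$ is a gap of $N_n$. As $\|\ell\alpha\|\leq2\rho_n\to0$, we get $\pi(Sx)=\pi(x)+\alpha$.

\medskip
\noindent{\bf Step 3: faithfulness.} By Lemma~\ref{L:radii}(b),(c) and the Borel--Cantelli lemma, almost every $\theta$ satisfies, for all large $n$,
\begin{align}
\mathrm{dist}(\theta+j\alpha,\partial B_n)&>2\rho_{n+1}&&\mbox{for }|j|\leq M_n,\label{eq:good1}\\
\|\theta-j\alpha\|&>2\rho_{n+1}&&\mbox{for }0\leq j<L_nM_n.\label{eq:good2}
\end{align}
Take such $\theta$ and $n$, and let $\pi(x)=\theta$. By \eqref{eq:cuts}, \eqref{eq:approx} and \eqref{eq:good1}, for $|j|\leq M_n$ we have $t_n(S^jx)=0$ if and only if $\theta+j\alpha\in B_n$. So $\theta$ determines $t_n(x)$ and the length of $a_n(x)$.

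The colour of $a_n(x)$ is $0$. Otherwise this letter would be among the first $L_n$ letters of $\tau_n(a_{n+1}(x))$, so that $t_{n+1}(x)<L_nM_n$, contrary to \eqref{eq:approx} and \eqref{eq:good2}. Hence $\theta$ determines $(a_n(x),t_n(x))$, and therefore $x_0$. Applying this along the orbit of $\theta$, we find that almost every $\theta$ has exactly one preimage.

Every invariant probability measure on $Y_1$ projects to $\lambda$. It follows that there is only one, and that $\pi$ is a measure-theoretic isomorphism. Let $X_\alpha$ be the support of this measure. Every subshift of $Y_1$ carries an invariant probability measure and so contains $X_\alpha$. Thus $X_\alpha$ is the unique minimal subshift of $Y_1$, and it is a faithful coding of $R_\alpha$. By Step~1, $X_\alpha$ and $X_\beta$ are conjugate whenever $\alpha\,E\,\beta$.

A word occurs in $Y_1$ if and only if it occurs in the image of every $Z_j$. It occurs in $X_\alpha$ if and only if it occurs in all sufficiently long factors of $Y_1$. So the family is Borel.

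\medskip
\noindent{\bf Step 4: natural codings.} For $\alpha\in\Delta$ we replace $X_\alpha$ by a conjugate subshift on $\{0,\ldots,d\}$. Regard $\alpha$ as a point of $(0,1)^d$, and let $K$ be the least integer with $(K-1)\alpha_1>1$. For $a=(\ell,c)\in\cA_n$, let $v_a\in\ints^d$ be the integer point nearest to $\ell\alpha$. Let $z_a\in\{1,2\}^{p_n}$ be the binary expansion of $2\ell+c$, written with the letters $1,2$ in place of the digits $0,1$. We look for a word
\[w_a=0^K\,z_a\,u_a\]
of length $\ell$, with $(v_a)_i$ occurrences of each letter $i\geq1$, such that $u_a$ does not contain $0^K$ and ends in a non-zero letter.

Such words exist for all $a\in\cA_n$ when $n$ is large. Indeed, $p_n=o(m_n)$ by Lemma~\ref{L:radii}(c), so the prefix $0^Kz_a$ uses a negligible part of the required number of each letter. At least $(\alpha_1-o(1))\ell$ non-zero letters remain. The remaining zeros, fewer than $\ell$, can be placed in runs of length at most $K-1$ in front of them.

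Take the least $n$ for which the words $w_a$ exist and $\rho_n<1/6$, and take the lexicographically least choices. In a concatenation of these words, $0^K$ marks their beginnings and $z_a$ identifies $a$. So the map sending $(a,t)$ to the letter of $w_a$ at position $t$ is injective on $Z_n$. Use it to recode the minimal subshift of $Y_n$.

If $t_n(x)=0$, let $F(x)$ be the lift of $\pi(x)$ of norm at most $2\rho_n$, which exists by \eqref{eq:approx}. Extend $F$ along each word $w_a$ by the formula $F(Sx)=F(x)+\alpha-e_{x_0}$. At the beginning of the next word, the formula yields $F(x)+\ell\alpha-v_a$, a lift of $\pi(S^\ell x)$ of norm at most $4\rho_n$. Since $6\rho_n<1$, this lift equals $F(S^\ell x)$. Thus the formula holds everywhere, $F$ is continuous, and the coding is natural. All the choices were Borel in $\alpha$. This finishes the proof of Theorem~\ref{T:main}.\qed

\section{Canonical codings and Serret's theorem}\label{S:applications}

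We begin with a consequence of Fact~\ref{F:standard}.

\begin{fact}\label{F:nonhyp}
If $d\geq2$, the restriction of $\sim$ to a Borel set of positive measure is not a.e.\ hyperfinite.
\end{fact}

\noindent Indeed, the non-amenable group $\GL_d(\ints)$ acts freely on the saturation of this set and preserves $\lambda$.

\subsection{Proofs of Theorem~\ref{T:nocanonical} and Corollary~\ref{C:groups}}

Given a Borel family of codings, let $\alpha\,E\,\beta$ mean that $\alpha\sim\beta$ and that $X_\alpha$ and $X_\beta$ are conjugate. This relation is Borel, because a conjugacy is specified by a pair of local rules. By Theorem~\ref{T:main} it is a.e.\ hyperfinite. Let $D'$ be the set of $\alpha\in D$ whose $\sim$-class in $D$ contains finitely many $E$-classes. On $D'$ the relation $\sim$ is an extension of $E$ of finite index, so it is a.e.\ hyperfinite. By Fact~\ref{F:nonhyp}, $\lambda(D')=0$. This proves Theorem~\ref{T:nocanonical}.

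For Corollary~\ref{C:groups}, apply Theorem~\ref{T:main} to the orbit relation of $\Gamma$ on $\Omega$. By Fact~\ref{F:standard}, the required family exists if and only if $\Gamma$ is amenable. By the Tits alternative \cite{Tits}, a subgroup of $\GL_d(\ints)$ is amenable if and only if it is virtually solvable.\qed

\subsection{Proof of Theorem~\ref{T:serret}}

We use the theorem of Gottschalk and Hedlund \cite{GH}: in a minimal system $(X,S)$, a continuous real function with bounded Birkhoff sums has the form $g\circ S-g$ with $g$ continuous.

\begin{lemma}\label{L:flow}
Let $\alpha\sim\beta$ be points of $\Delta$, and suppose that $\alpha_1,\ldots,\alpha_d$ are algebraically independent. Let $X$ and $X'$ be natural codings of $R_\alpha$ and $R_\beta$, balanced on words. If they are flow equivalent, there is a block map from $X$ to $X'$.
\end{lemma}

\begin{proof}
Let $\mu$ and $\mu'$ be the invariant probability measures, and put
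\[\mathcal M=\ints+\ints\alpha_1+\cdots+\ints\alpha_d=\ints+\ints\beta_1+\cdots+\ints\beta_d.\]
If $f:X\to\ints$ is continuous, balance on words implies that $f-\int f\,d\mu$ has bounded Birkhoff sums. Writing it as $g\circ S-g$, we see that $e^{-2\pi ig}$ is an eigenfunction with eigenvalue $\exp(2\pi i\int f\,d\mu)$. Since $X$ is measurably isomorphic to $R_\alpha$, this gives $\int f\,d\mu\in\mathcal M$. The letter frequencies show that every element of $\mathcal M$ is such an integral. The same holds for $X'$.

Let $K\subseteq X$ and $K'\subseteq X'$ be non-empty clopen sets, with return times $r,r'$ and first return maps $S_K,S_{K'}$, and let $h:K\to K'$ conjugate these maps. Their unique invariant probability measures are the normalized restrictions of $\mu$ and $\mu'$, so $h$ carries one to the other. Summing a function on $X$ up to the first return gives a function on $K$ with the same $\mu$-integral. Conversely, a function on $K$ extends by zero. So the normalized integrals of continuous integer functions form the group $\mathcal M/\mu(K)$ on $K$, and the group $\mathcal M/\mu'(K')$ on $K'$. Hence $\gamma=\mu(K)/\mu'(K')$ satisfies $\gamma\mathcal M=\mathcal M$.

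Both $\gamma$ and $\gamma\alpha_1$ lie in $\mathcal M$, so algebraic independence forces $\gamma\in\ints$. Likewise $\gamma^{-1}\in\ints$. Therefore $\mu(K)=\mu'(K')$.

The function $1_K-\mu(K)$ has bounded Birkhoff sums, so the $n$th return time to $K$ is $n/\mu(K)+O(1)$, uniformly. The same holds for $K'$. Thus $r-r'\circ h$ has bounded sums under $S_K$, and
\[r-r'\circ h=g\circ S_K-g\]
with $g$ continuous. The function $g$ is invariant modulo $1$, hence constant modulo $1$, and we may take it to be integer valued. Define
\[\Phi(S^jz)=S^{\,j+g(z)}h(z)\qquad(z\in K,\ 0\leq j<r(z)).\]
By the preceding identity this formula remains valid for $j=r(z)$. So $\Phi$ is continuous and commutes with $S$.
\end{proof}

Suppose that a family as in Theorem~\ref{T:serret} exists. Remove from $D$ the null set of points with algebraically dependent coordinates. If $\alpha\sim\beta$, then $\beta=A\alpha+v$ in $\reals^d$ with $v\in\ints^d$, so $\alpha$ and $\beta$ are projectively equivalent. By Lemma~\ref{L:flow} there is a block map from $X_\alpha$ to $X_\beta$. Theorem~\ref{T:main} then shows that $\sim$ is a.e.\ hyperfinite on $D$, contrary to Fact~\ref{F:nonhyp}.\qed

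\subsection{More on the obstruction}

Proposition~\ref{P:obstruction} does not mention a map to the torus. So Theorem~\ref{T:nocanonical} also holds under other notions of coding.

\begin{proposition}\label{P:more}
The conclusion of Theorem~\ref{T:nocanonical} holds for every Borel family of subshifts $(X_\alpha)_{\alpha\in D}$ satisfying one of the following conditions:
\begin{enumerate}
\item[(a)] in every point of $X_\alpha$ the letters $1,\ldots,d$ have frequencies $\alpha_1,\ldots,\alpha_d$;
\item[(b)] each $X_\alpha$ is minimal and the map $\alpha\mapsto X_\alpha$ is countable-to-one;
\item[(c)] each $X_\alpha$ is minimal and uniquely ergodic, and has $R_\alpha$ as a measure-theoretic factor.
\end{enumerate}
\end{proposition}

\begin{proof}
It suffices to show that the family is separated. In case (a) the subshifts are pairwise disjoint. In case (b), the Lusin--Novikov theorem splits $D$ into countably many Borel sets on which $\alpha\mapsto X_\alpha$ is injective, and distinct minimal subshifts are disjoint. Condition (c) implies (b), since the invariant measure has only countably many eigenvalues.
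\end{proof}

\begin{remark}
Some hypothesis such as separation is necessary. By Clemens' theorem \cite{Cle} there is a Borel family of subshifts in which $X_\alpha$ and $X_\beta$ are conjugate exactly when $\alpha\sim\beta$. Measurability is also necessary, since the axiom of choice lets us select one coding for each class of $\sim$. For orbit equivalence in place of conjugacy the situation is different: Gao, Li and Sun \cite{GLS} realize relations defined by the groups $\GL_N(\rats)$ as orbit equivalence of Toeplitz subshifts.
\end{remark}

\section{Conclusion}\label{S:conclusion}

A translation of a torus of dimension at least $2$ may have an excellent coding, as the Tribonacci word shows. What cannot be carried over from the circle is a measurable choice of codings depending only on the translations up to isomorphism. Hyperfiniteness is the exact limit of what such a choice can respect.

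Our results concern almost every parameter, and our construction does not control the factor complexity. We leave the following questions open.

\begin{problem}
In Theorem~\ref{T:main}(2), can the codings be chosen balanced on words and of linear complexity?
\end{problem}

\begin{problem}
Does Theorem~\ref{T:main} hold without the removal of null sets?
\end{problem}

\begin{problem}
Does Theorem~\ref{T:serret} hold for all faithful codings, with no balance assumption?
\end{problem}

\end{document}
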